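\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\cor}{cor}

\begin{document}

\title[Zero cycles on torsors under exceptional groups]{Zero Cycles of Degree One on Torsors under Exceptional Groups That Are Not Quasisplit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any field and let $G$ be a simply connected or adjoint semisimple $k$-group without factors of type $E_8$. Assume that each factor of type $^{3,6}D_4$ or $^1E_6$ is isotropic or has trivial Tits algebras, and that each factor of type $^2E_6$ or $E_7$ has both properties. We prove that a $G$-torsor with a zero cycle of degree one is trivial.
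\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a semisimple group over a field $k$. Write $S(G)$ for the set of Serre's torsion primes of the absolutely simple factors of $G$, as tabulated in \cite[\S2]{Black}. An integer is \emph{coprime to $S(G)$} if no prime in $S(G)$ divides it. We study a question of Serre \cite{Serre}.

\begin{description}
\item[Q] Let $L_1,\dots,L_m$ be finite extensions of $k$ such that $\gcd([L_i:k])$ is coprime to $S(G)$. Is the kernel of $H^1(k,G)\to\prod_i H^1(L_i,G)$ trivial?
\end{description}

Building on Bayer--Lenstra \cite{BL}, Black \cite{Black} gave a positive answer in characteristic not $2$ for simply connected and adjoint groups without factors of type $E_8$, provided that all exceptional factors other than $G_2$ are quasisplit. Bhaskhar \cite{Bh} treated reductive groups of types $A$, $B$, $C$, and quasisplit reductive groups without $E_8$. See \cite{Sc} for the related norm principle in type $D$. Garibaldi and Hoffmann \cite{GH} treated the groups of types $F_4$ and $^1E_6$ attached to reduced Albert algebras. Black also remarks, without proof, that isotropic groups of type $^1E_6$ can be handled. Related results on isotropy are in \cite{GS,GPS,GeP}.

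Call a group \emph{strongly inner} if its simply connected cover is the twist of a quasisplit simply connected group $G_0$ by a $G_0$-torsor. Equivalently, its Tits algebras are trivial. A quasisplit group is both isotropic and strongly inner.

\begin{theorem}\label{intro}
Let $k$ be any field and let $G$ be a simply connected or adjoint semisimple $k$-group without factors of type $E_8$. Suppose that
\begin{enumerate}
\item each simple factor of type $^{3,6}D_4$ or $^1E_6$ is isotropic or strongly inner;
\item each simple factor of type $^2E_6$ or $E_7$ is isotropic and strongly inner.
\end{enumerate}
Then {\bf Q} has a positive answer for $G$.
\end{theorem}

Nothing is assumed about factors of type $F_4$ or about the characteristic. Taking the greatest common divisor to be $1$ gives:

\begin{theorem}
For $G$ as in Theorem \ref{intro}, every $G$-torsor over $k$ with a zero cycle of degree one has a rational point.
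\end{theorem}

For quasisplit groups one uses the triviality of the kernel of the Rost invariant. This fails for many of our groups, and we use three other arguments.

The first lowers the degree of a point on the intersection of a quadric and a cubic. It is modelled on Springer's proof of his odd degree theorem and on Coray \cite{Coray}. We combine it with results of Rost \cite{Rost} and Parimala--Sridharan--Thakur \cite{PST}, reproved in the form we need, to compare twisted compositions and Albert algebras. The second modifies a cocycle in a torus by means of subgroups of type $A_1$, as Chernousov \cite{Ch} does for quasisplit groups. It handles the isotropic groups of types $^{3,6}D_4$ and $E_7$. The third, for $^2E_6$, uses Garibaldi's embedding into $E_7$ \cite{Ga01} to replace the torsor by one under a group of type $D_5$.

We do not remove Black's hypothesis entirely. The factors excluded by (1) and (2), and those of type $E_8$, are not settled here.

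Sections \ref{AA} and \ref{GC} are preliminary. Section \ref{TC} contains the degree reduction. Strongly inner groups of types $^{3,6}D_4$, $F_4$ and $^1E_6$ are treated in Section \ref{SI}, and isotropic groups in Section \ref{IS}. In Section \ref{MR} we pass to arbitrary characteristic and prove Theorem \ref{intro}. \emph{Until then all fields have characteristic $0$.}

\section{Albert Algebras}\label{AA}

Our references are \cite[Chapters VIII, IX]{KMRT}, \cite{Pe} and \cite{SV}. An Albert algebra $J$ has a cubic norm $N$, an adjoint $x\mapsto x^\#$, two Pfister forms $f_3(J)$, $f_5(J)$ determined by its trace form, and an invariant $g_3(J)\in H^3(k,\mathbb Z/3)$. The isometry group of $N$ is denoted $\Inv(J)$. We use the following facts.

\begin{itemize}
\item[(A1)] $N$ is anisotropic if and only if $g_3(J)\ne0$. Otherwise $J$ is \emph{reduced}: $J\cong H_3(C,\Gamma)$, and $f_3(J)$ is the norm form $n_C$ of the octonion algebra $C$. Reduced algebras are classified by $f_3$ up to isotopy and by $f_3,f_5$ up to isomorphism.
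\item[(A2)] The isotope $J^{(x)}$ has norm $N(x)N$ and unit $x^{-1}$. Up to isomorphism it depends only on $k^*x$. Albert algebras are isotopic if and only if their norms are similar, and then they have the same $f_3$ and $g_3$. If $f_3(J)=0$, all isotopes of $J$ are isomorphic \cite[(40.5)]{KMRT}, \cite[Corollary 4.9]{PRb}.
\item[(A3)] A cubic field extension over which $J$ is reduced embeds in an isotope of $J$ \cite{PRa}.
\item[(A4)] The first Tits construction $J(D,\nu)$ has $f_3=0$ and $g_3=[D]\cup(\nu)$.
\end{itemize}

A \emph{pair} $(J,L)$ is an Albert algebra with an embedding of a cubic \'etale algebra $L$. Isomorphisms of pairs are the identity on $L$. The space $V=L^\perp$ is a twisted composition: it is a free $L$-module of rank $8$, and $v^\#=-Q(v)+\beta(v)$ defines a nondegenerate quadratic form $Q\colon V\to L$ and a map $\beta\colon V\to V$. We call $Q$ the \emph{Springer form}. For $\ell\in L$,
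\begin{equation}\label{norm}
N(\ell+v)=N_L(\ell)-T_L(\ell Q(v))+N(v).
\end{equation}
Over $\bar k$ we have $V=C^3$, $Q(v)=(n_C(v_i))_i$ and $\beta(v)=(v_2*v_3,v_3*v_1,v_1*v_2)$, where $x*y=\overline{xy}$. Put $u=\beta(v)$. The identity $(x*y)*x=x*(y*x)=n_C(x)y$ and its linearization give
\begin{equation}\label{table}
v_2*u_3=n_C(v_2)v_1,\quad u_2*v_3=n_C(v_3)v_1,\quad u_2*u_3=N(v)v_1-n_C(v_1)u_1,
\end{equation}
and the cyclic permutations of these. Moreover $Q(u)=Q(v)^\#$, $\beta(\ell v)=\ell^\#u$, and the polar form of $Q$ takes the value $N(v)$ at $(v,u)$.

For $\lambda\in L^*$, replacing $(Q,\beta)$ by $(\lambda^\#Q,\lambda\beta)$ gives a pair $(J_\lambda,L)$. By \eqref{norm}, the map $\ell+v\mapsto\lambda^{-1}\ell+v$ is an isomorphism $J_\lambda\to J^{(\lambda)}$. Fix $v$ with $Q(v)$ invertible and put $J[c]=J_{c/Q(v)}$ for $c\in L^*$. The Springer form of $J[c]$ represents $c^\#$, and so does every Springer form that represents $c$.

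\begin{lemma}\label{springer}
Let $L$ be a field and let $(J,L)$, $(J',L)$ be pairs with $f_3(J)=f_3(J')$. If $Q\perp-Q'$ is isotropic, then $Q\cong Q'$ and $f_5(J)=f_5(J')$.
\end{lemma}

\begin{proof}
Write $L\otimes L=L\times L'$ and let $e\in J_L$ be the unit of the first factor. The quadratic form of the Peirce $0$-space of $e$ is $N_{L'/L}\perp-Q$. By coordinatization it is also $\qf{1,-1}\perp-\gamma f_3(J)_L$ for some $\gamma\in L^*$. Hence $Q\perp-Q'\cong\qf{\gamma,-\gamma'}f_3(J)_L$, which is hyperbolic once it is isotropic. Finally, $L$ and $Q$ determine the trace form of $J$.
\end{proof}

For $v\in V$ put $H_v=L+Lv+L\beta(v)$ and $\Delta(v)=N(v)^2-4N_L(Q(v))$.

\begin{lemma}\label{sub}
Let $L$ be a field and $0\ne v\in V$. Assume that $\Delta(v)\ne0$ or that $J$ is not split. Then $(Q(v),N(v))\ne(0,0)$, and $H_v$ is a subalgebra determined by $Q(v)$ and $N(v)$ up to an isomorphism fixing $L$. It is a form of $M_3(k)^+$ if $\Delta(v)\ne0$ and a form of $H_3(k)$ otherwise.
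\end{lemma}

\begin{proof}
By \eqref{table}, $P=Lv+L\beta(v)$ is stable under $\beta$, with structure constants depending only on $Q(v)$ and $N(v)$. The Gram determinant of $v,\beta(v)$ is $-\Delta(v)$. If it is nonzero, then over $\bar k$ the off-diagonal Peirce spaces of $H_v$ are nondegenerate planes, and the claims follow.

Suppose that $J$ is not split and that $z\ne0$ satisfies $Q(z)=N(z)=0$. Then $\beta(\beta(z))=0$ by \eqref{table}. Replacing $z$ by $\beta(z)$ if the latter is nonzero, we find that the adjoint vanishes on $Lz$. The stabilizer of $Lz$ is a parabolic subgroup of type $4$ in $\Inv(J)$. By Tits' tables \cite{Tits} this strongly inner group is split, a contradiction.

Thus no such $z$ exists. In particular $Q$ is nondegenerate on $P$. If $\Delta(v)=0$, it follows that $P=Lv$, $Q(v)\ne0$ and $\beta(v)=N(v)v/2Q(v)$.
\end{proof}

A form of $M_3(k)^+$ is the algebra $H(B,\tau)$ of symmetric elements in an algebra of degree $3$ with unitary involution. A form of $H_3(k)$ is never a division algebra.

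An \emph{order} in an Albert algebra will mean a lattice which is an Albert algebra over the given ring.

\begin{lemma}\label{RR}
Let $A$ be an Albert algebra over $k(t)$. At each closed point of $\mathbb A^1_k$ let an order in the completion of $A$ be given, almost all coming from one lattice in $A$. Then the intersection of these orders with $A$ is isomorphic to $J\otimes k[t]$ for an Albert algebra $J$ over $k$.
\end{lemma}

\begin{proof}
The intersection is a $k[t]$-lattice with the given completions. It therefore defines an $F_4$-torsor on $\mathbb A^1_k$, which is constant by \cite{RR}.
\end{proof}

\section{Galois Cohomology of Exceptional Groups}\label{GC}

We use the standard theory of quadratic forms freely \cite{EKM}. We write $\pf a=\qf{1,-a}$, and $(a,b,c)$ for the Arason invariant $e_3$ of $\pf{a,b,c}$. Vertices of Dynkin diagrams are numbered as in Bourbaki.

For the types considered below, $S(G)=\{2,3\}$. Call a torsor \emph{admissible} if it has a point over an extension $E_2$ of odd degree and over an extension $E_3$ of degree prime to $3$. This property is preserved by field extension. By \cite{Black}, an admissible torsor under a quasisplit simply connected or adjoint group of type $D_4$, $E_6$ or $E_7$ is trivial. By restriction-corestriction, an admissible torsor under an adjoint group of one of these types lifts to the simply connected cover. Over $E_2$ and $E_3$ the lift comes from the center.

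We need these properties of the Rost invariant $R_G$ of a simply connected group \cite{GMS}. Note that it vanishes on admissible torsors.

\begin{itemize}
\item[(R1)] Twisting $G$ by a class $\xi$ translates $R_G$ by $R_G(\xi)$. The invariant restricts to the Rost invariant of an absolutely simple subgroup generated by long root subgroups, and to that of $G_2\subset F_4$. On a Weil restriction it is given by corestriction. For split $F_4$ it is $f_3+g_3$.
\item[(R2)] $R_G$ has trivial kernel if $G$ is quasisplit of type $D_4$, $E_6$ or $E_7$ \cite{Ga01,Ch}, or is any group of type $G_2$ or $A_2$. (In type $A_2$ this holds over a quadratic extension by Merkurjev--Suslin and over a cubic one by the classification of hermitian forms of rank $3$. One concludes by \cite{Black}.)
\item[(R3)] In types $^1E_6$ and $E_7$, the restriction of $R_G$ to the center is, up to sign, the cup product with the class of the Tits algebra \cite{GQ}.
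\end{itemize}

\begin{lemma}\label{levi}
Let $P\subset G$ be a parabolic subgroup, $M$ a Levi subgroup of $P$, and $Z$ a quasitrivial central torus of $M$. Suppose that admissible $M/Z$-torsors are trivial. If $X$ is an admissible $G$-torsor and the twist of $G$ by $X$ has a parabolic subgroup of the type of $P$, then $X$ is trivial.
\end{lemma}

\begin{proof}
The torsor $X$ reduces to $P$, hence to $M$. The map $H^1(F,M)\to H^1(F,G)$ is injective for every $F/k$ \cite{BT}, so this reduction is admissible. Its image in $H^1(k,M/Z)$ is trivial, and $H^1(k,Z)=1$.
\end{proof}

If $G$ is adjoint, the center of $M$ is a quasitrivial torus, so $M/Z$ can be taken adjoint.

\begin{lemma}\label{open}
Let $F/k$ be finite and let $P\subset G_F$ be parabolic. Suppose that the corresponding $k$-point of $R_{F/k}(G_F/P)$ has an open $G$-orbit, with stabilizer $H$. Then every $G$-torsor $X$ with $X(F)\ne\emptyset$ reduces to $H$.
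\end{lemma}

\begin{proof}
The variety $X/H$ is open in the rational variety $R_{F/k}(X_F/P)$.
\end{proof}

Let $K=k(\sqrt d)$ be a quadratic field extension and $T$ a maximal torus of a simply connected, simply laced group $G$. Suppose that the Galois group acts on a root $\alpha$ through the sign character of $K$. The roots $\pm\alpha$ then generate a subgroup $G_\alpha=SL_1(d,c_\alpha)$, where $(d,c_\alpha)$ is a quaternion algebra. The coroot embeds $R^1_{K/k}G_m$ in $T$, so each $y\in k^*/N(K^*)$ gives a class $\alpha^\vee(y)\in H^1(k,T)$. We use two rules, as in \cite{Ch}.
\begin{itemize}
\item[(T1)] Twisting by $\alpha^\vee(y)$ multiplies $c_\gamma$ by $y^{\qf{\gamma,\alpha^\vee}}$.
\item[(T2)] If $(d,c_\alpha,y)=0$, then $y$ is a reduced norm and $\alpha^\vee(y)$ is trivial in $H^1(k,G_\alpha)$.
\end{itemize}

\section{Twisted Compositions}\label{TC}

The goal of this section is the following comparison theorem.

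\begin{theorem}\label{pairs}
Let $L$ be a cubic field extension of $k$ and let $(J,L)$, $(J',L)$ be pairs with the same $f_3$ and $g_3$. If $Q\perp-Q'$ is isotropic, the pairs are isomorphic.
\end{theorem}

The second part of the next lemma is essentially the theorem of \cite{PST}.

\begin{lemma}\label{extend}
Let $J$ and $J'$ have the same $f_3$ and $g_3$.
\begin{enumerate}
\item If $J$ is split, any two embeddings of a cubic \'etale algebra in $J$ are conjugate.
\item An isomorphism between subalgebras of $J$ and $J'$ which are forms of $M_3(k)^+$ or $H_3(k)$ extends to an isomorphism $J\to J'$.
\item Let $(J,L)$, $(J',L)$ be pairs with $L$ a field. If some nonzero $(v,w)\in V\oplus V'$ satisfies $Q(v)=Q'(w)$ and $N(v)=N'(w)$, the pairs are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), the required isomorphisms exist over $\bar k$ \cite[Chapter IX]{Jac}. They form a torsor under the pointwise stabilizer of the subalgebra, and its Rost invariant is zero by (R1). In (2) the stabilizer is simply connected of type $A_2$ or $G_2$. In (1) take one embedding to be $L\subset M_3(k)^+\subset J$. Its stabilizer has type $D_4$ and contains a split $SL_3$ generated by root subgroups. No root of $D_4$ is orthogonal to $A_2$, so the stabilizer is quasisplit. Now (R2) applies in both cases. Part (3) follows from (1) if $J$ is split, and from (2) and Lemma \ref{sub} otherwise.
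\end{proof}

For Albert algebras the next statement is due to Rost \cite{Rost}, who also uses an argument of Cassels--Pfister type.

\begin{proposition}\label{rost}
Let $L$ be a field. Pairs $(J,L)$, $(J',L)$ with the same $g_3$ become isomorphic over a finite extension of degree prime to $3$.
\end{proposition}

\begin{proof}
After quadratic extensions, both algebras have $f_3=0$. By Lemma \ref{extend}(1) we may assume that they are division algebras. Choose a basis $1,a,b$ of $L$ and $0\ne w\in V'$. Put $F=k(r)$ and $x'=a+rb\in L_F$.

The element $sx'+w$ generates a cubic field over $F(s)$ which kills $g_3$. By (A2) and (A3), some $z\in J_{F(s)}$ has the same characteristic polynomial $\chi$. At a pole of $z$ in $\mathbb A^1_F$, the leading coefficient of $z$ has norm zero. So $J$ splits over the residue field, and over the completed local ring it contains the companion matrix of $\chi$. By Lemma \ref{extend}(1), $z$ lies in a conjugate of the standard order at this point. Applying Lemma \ref{RR}, we may assume $z\in J_F[s]$. Since $N$ is anisotropic and $N(z)$ has degree $3$, we get $z=sx+y$ with
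\[
N(t+sx+y)=N'(t+sx'+w).
\]

The terms of degree $3$ show that $x'\mapsto x$ defines an embedding $\iota\colon L_F\to J_F$. Write $y=\iota(\ell)+v$ with $v\perp\iota(L_F)$, and apply \eqref{norm}. The terms of degree $2$ give $T_L((t+sx')^\#\ell)=0$, so $\ell=0$. The remaining terms give $N(v)=N'(w)$ and
\[
T_L(\delta)=0,\qquad T_L(a\delta)=-rh,
\]
where $\delta=Q_\iota(v)-Q'(w)$ and $h=T_L(b\delta)\in k(r)$.

Call a closed point of $\mathbb P^1_k$ good if its degree is prime to $3$. At a good point $N$ stays anisotropic. So $\iota(a)$, $\iota(b)$ and $v$, whose norms are constant, are regular there. Hence so are $h$ and $rh$, and $h(\infty)=0$. If $rh$ also vanishes at $\infty$, then $\delta(\infty)=0$. Otherwise the divisor of $h$ on $\mathbb A^1$ has degree $-1$, so it involves a good point. This point is a zero of $h$, hence of $\delta$.

Specialize at a good zero of $\delta$. By Lemma \ref{extend}(3), over the residue field $(J',L)$ is isomorphic to $J$ with the embedding $\iota$. Over that field, $\iota(L)$ and $L$ lie in a common subalgebra $H_u$ of the division algebra $J$. After a quadratic extension $H_u=D^+$ for a central simple algebra $D$. The two embeddings are then conjugate, by Skolem--Noether and Lemma \ref{extend}(2).
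\end{proof}

\begin{lemma}\label{descent}
Let $L/k$ be a finite extension and $W$ an $L$-space of dimension $2m$. Let $q\colon W\to L$ be a quadratic form with a nontrivial zero, possibly $q=0$, and let $N$ be a cubic form on the $k$-space $W$. Let $E/k$ have degree $n>1$ prime to $3$. Suppose that $q$ and $N$ vanish on a free $L\otimes E$-submodule $Z\subset W\otimes_kE$ of rank $m$. Then they have a common nontrivial zero over an extension of $k$ of degree prime to $3$ and at most $n/2$.
\end{lemma}

\begin{proof}
Write $E=k(\theta)$, with minimal polynomial $f$. Let $\Lambda$ be the $L$-space of all $y\in W[t]$ with $\deg y\le n/2$ and $y(\theta)\in Z$. For $y\in\Lambda$, $f$ divides $q(y)$ and $N(y)$. Also
\[
\dim_L\Lambda\ge 2m(\lfloor n/2\rfloor+1)-mn.
\]
If $n$ is odd, then $\Lambda\ne0$ and $\deg q(y)<n$ on $\Lambda$. If $n$ is even, then $\dim\Lambda\ge2m$, so the coefficient of $t^{n/2}$ defines a map $\Lambda\to W$ which is bijective or has a kernel. In all cases some nonzero $y\in\Lambda$ has $\deg q(y)<n$, hence $q(y)=0$.

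Choose such a $y$ of least degree $e$. No irreducible $\pi\in k[t]$ divides $y$, since otherwise $\pi(\theta)\ne0$ and $y/\pi$ would also qualify. If $\deg N(y)<3e$, the leading coefficient of $y$ is a common zero over $k$. Otherwise $N(y)/f$ has degree $3e-n\le n/2$, which is prime to $3$. It has an irreducible factor $\pi$ of degree prime to $3$, and $y\bmod\pi$ is the desired zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
By Proposition \ref{rost} the pairs are isomorphic over an extension $E$ of degree $n$ prime to $3$. Take $n$ minimal. The forms $Q\perp-Q'$ and $N(v)-N'(w)$ on $V\oplus V'$ vanish on the graph of an isomorphism over $E$. If $n>1$, Lemmas \ref{descent} and \ref{extend}(3) contradict minimality.
\end{proof}

\begin{corollary}\label{isotopy}
Albert algebras with the same $f_3$ and $g_3$ are isotopic. If both contain the cubic field $L$ and $c\ne0$ is a value of $Q'$, then $(J',L)\cong(J[c],L)$.
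\end{corollary}

\begin{proof}
In the second assertion both Springer forms represent $c^\#$, so Theorem \ref{pairs} applies. The first follows from (A1) for reduced algebras. For division algebras, (A3) embeds a cubic subfield of $J$ in an isotope of $J'$.
\end{proof}

\section{Strongly Inner Groups of Types $^{3,6}D_4$, $^1E_6$ and $F_4$}\label{SI}

We now prove:

\begin{theorem}\label{strong}
Let $G$ be a simply connected or adjoint strongly inner group of type $^{3,6}D_4$, $^1E_6$ or $F_4$. Every admissible $G$-torsor $X$ is trivial.
\end{theorem}

\subsection*{Type $^{3,6}D_4$}

The simply connected cover of $G$ is the automorphism group of a pair $(J,L)$ with $L$ a field. The torsor $X$, or a lift of it, corresponds to a pair $(J',L)$. If $G$ is simply connected, the pairs are isomorphic over $E_2$ and $E_3$. So they have the same $f_3$ and $g_3$, and $Q\cong Q'$ by Springer's theorem. Theorem \ref{pairs} applies.

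Let $G$ be adjoint. The center $\mu$ of its cover is the kernel of the isogeny $\ell\mapsto\ell^\#/\ell$ of $R_{L/k}G_m$, acting on $V$ by multiplication. By Hilbert 90, each $\mu$-torsor has an equation $\ell^\#/\ell=\lambda$. Multiplication by a solution $\ell$ is an isomorphism from $(V,\lambda^\#Q,\lambda\beta)$ to $(V,Q,\beta)$. Thus the classes coming from $\mu$ are exactly the pairs $(J_\lambda,L)$. In particular $J$ and $J'$ are isotopic over $E_2$ and $E_3$, so they have the same $f_3$ and $g_3$. By Corollary \ref{isotopy}, $(J',L)$ comes from $\mu$. Hence $X$ is trivial.

\subsection*{Type $^1E_6$}

The simply connected cover is $\Inv(J)$ for some $J$. The torsor $X$, or a lift of it, corresponds to a scalar multiple of the norm of an Albert algebra $J'$. The algebras $J$ and $J'$ are isotopic over $E_2$ and $E_3$, hence over $k$ by Corollary \ref{isotopy}. So this cubic form is $aN$ for some $a\in k^*$, and its class comes from the center. This settles the adjoint case.

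In the simply connected case $a$ is a similarity factor of $N$ over $E_3$. The group of similarity factors is the set of nonzero values of $N$, since $N(x)U_x^{-1}$ has factor $N(x)$. If $J$ is reduced, this group is $k^*$. Otherwise choose $E$ of least degree prime to $3$ over which $a$ is a similarity factor. If $E\ne k$, apply Lemma \ref{descent} to $N(x)-aN(y)$, with $L=k$, $q=0$ and $Z$ the graph of a similarity. Over the resulting smaller field $N$ is anisotropic, so $a$ is a quotient of two values of $N$. This contradiction shows that $E=k$.

\subsection*{Type $F_4$}

Here $G=\Aut(J)$, and $X$ corresponds to an algebra $J'$ with the same $f_3$, $f_5$ and $g_3$. We must show that $J\cong J'$. We do so by a deformation over the affine line, in the spirit of Gille \cite{Gi00}.

\begin{lemma}\label{homotopy}
Let $x\in J_{k(t)}$ be regular and invertible at $0$ and $1$. If $f_5(J_{k(t)}^{(x)})=f_5(J^{(x(0))})_{k(t)}$, then $J^{(x(0))}\cong J^{(x(1))}$.
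\end{lemma}

\begin{proof}
At a closed point of $\mathbb A^1$, scale $x$ so that it is regular with nonzero reduction. If $N(x)$ is a unit, the $x$-isotope of the standard order is an order. If not, $J$ is reduced over the residue field, hence over the completion. There $J^{(x)}\cong J^{(x(0))}$ by (A1), so again an order exists. Apply Lemma \ref{RR} and compare the fibers at $0$ and $1$.
\end{proof}

\begin{lemma}\label{path}
Let $\iota_0,\iota_1$ be embeddings of a cubic field $L$ in an Albert algebra $A$. There is an embedding $L(t)\to A_{k(t)}$, regular at $0$ and $1$, whose values there are conjugate to $\iota_0$ and $\iota_1$.
\end{lemma}

\begin{proof}
Identify $L=k[x]$ with $\iota_0(L)$, and let $v$ be the component of $\iota_1(x)$ in $L^\perp$. Over $\bar k$, take $L$ to be the diagonal of $M_3(\bar k)^+$. A conjugate of $\iota_1(x)$ is the companion matrix of $x$, for which $\Delta(v)=N_L(x)^2\ne0$. Since $\Aut(A)(k)$ is Zariski dense, we may assume $\Delta(v)\ne0$. Then both embeddings land in $H=H_v=H(B,\tau)$. Let $K$ be the center of $B$.

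Put $Y=\{g\in B^*:\tau(g)g\in L\}$. Each $g\in Y$ gives an embedding $\ell\mapsto g\ell g^{-1}$ of $L$ in $H$. By Skolem--Noether, $\iota_0$ and $\iota_1$ come from points $g_0,g_1\in Y(k)$. By Lemma \ref{extend}(2) we may multiply these on the left by elements of $U(B,\tau)(k)$.

Write $B=KL\perp B_1$ for the reduced trace form and $H_1=H\cap B_1$. For $g=a+u$ with $a\in KL$ and $u\in B_1$, the equation of $Y$ is
\[
\tau(a)u+\tau(u)a=-\mathrm{pr}_{H_1}(\tau(u)u).
\]
The left side defines a $k$-linear map $\Phi_u\colon KL\to H_1$ between spaces of dimension $6$. Where $\Phi_u$ is bijective, there is a unique solution $a(u)$, regular in $u$.

Every $U(B,\tau)$-orbit in $Y$ meets this locus. Indeed, over $\bar k$ we have $B=M_3\times M_3$ with $\tau(g',g'')=(g''^t,g'^t)$. Each orbit contains a point $(P,Pc)$, with $P$ a cyclic permutation matrix and $c$ invertible and diagonal. There $\Phi_u(a',a'')=a''P+cP^{-1}a'$, a bijection from pairs of diagonal matrices to matrices with zero diagonal.

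By density we may therefore assume that $\Phi_u$ is bijective for the components $u_0,u_1$ of $g_0,g_1$. Take $g=a(u)+u$ with $u=(1-t)u_0+tu_1$.
\end{proof}

We can now show that $J\cong J'$. By (A1) we may assume that both are division algebras. By Corollary \ref{isotopy}, $J'\cong J^{(\lambda)}$ for some $\lambda$. A cubic subfield $L\ni\lambda$ embeds in both algebras. Let $c,c'$ be nonzero values of their Springer forms $Q,Q'$.

Let $A_0=H_3(C,\Gamma)$, where $n_C=f_3(J)$ and $\Gamma$ diagonalizes the trace form of $L$. This algebra contains $L$. By Lemma \ref{springer}, $A_0[c]$ and $A_0[c']$ have Springer forms $Q$ and $Q'$, and both have the same $f_5$ as $J$. By (A1) they are isomorphic to one algebra $A$. Lemma \ref{path} gives an embedding $L(t)\to A_{k(t)}$ whose Springer form $Q_t$ specializes to $Q$ at $0$ and to $Q'$ at $1$.

Let $c(t)$ be the value of $Q_t$ at a vector which is regular and anisotropic at $0$ and $1$. By Lemma \ref{springer}, $J_{k(t)}[c(t)]$ has $f_5=f_5(J)_{k(t)}$. By Corollary \ref{isotopy}, $J[c(0)]\cong J$ and $J[c(1)]\cong J'$. Lemma \ref{homotopy} gives $J\cong J'$, which completes the proof of Theorem \ref{strong}.

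\section{Isotropic Exceptional Groups}\label{IS}

The remaining cases are covered by:

\begin{theorem}\label{iso}
Let $G$ be a simply connected or adjoint isotropic group. Suppose that $G$ has type $^{3,6}D_4$ or $^1E_6$, or is strongly inner of type $E_7$ or $^2E_6$. Every admissible $G$-torsor $X$ is trivial.
\end{theorem}

Throughout, $\tilde G$ is the simply connected cover, $\tilde X$ is a lift of $X$, and $G'$ is the twist of $\tilde G$ by $\tilde X$. Tits indices are taken from \cite{Tits}.

\subsection*{Type $^{3,6}D_4$}

\begin{lemma}\label{slot}
Let $L/k$ be a cubic field extension, $d\in k^*$ and $c,x\in L^*$. If $\cor_{L/k}(d,c,x)=0$, there are $u\in k^*$ and $w\in L^*$ with $(d,c,x)=(d,c,w)=(d,u,w)$.
\end{lemma}

\begin{proof}
If $(d,c,x)=0$, take $w=1$. Otherwise $\rho=\pf d\qf{c,x,-cx}$ is anisotropic. Suppose that $\rho$ represents some $u\ne0$. Then $u$ is a value of $\pf d\qf{c,x'}$, where $x'/x$ is a nonzero value of $\pf{d,c}$. Hence $\pf d\qf{c,x'}\cong\pf d\qf{u,ucx'}$, and $w=-cx'$ satisfies the required equalities.

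It remains to find such a $u$ in $k$, that is, a nontrivial zero of the pair of quadratic forms $\rho\colon L^6\to L/k$. By the theorems of Amer--Brumer and Springer it suffices to find one after extending scalars to $L$. Then $L$ becomes $L\times L'$ and $\rho$ becomes $(\rho_1,\rho_2)$. Let $\sigma_1,\sigma_2$ be the two components of $(d,c,x)$, so that $\sigma_1=\cor_{L'/L}\sigma_2$.

Let $s\colon L'\to L$ be a nonzero linear form with $s(1)=0$. The transfer $s_*\rho_2$ has dimension $12$, lies in $I^3$, and has $e_3=\sigma_1$. By the Hauptsatz it is hyperbolic over the function field of the Pfister form of $\sigma_1$. So its anisotropic part has dimension $0$ or $8$. Thus $\rho_2$ takes a value $u\in L$ at a nonzero vector. If $u=0$, this vector is a zero of the pair. Otherwise the first paragraph gives $\sigma_2=(d,u,w)$, so $\sigma_1=(d,u,N_{L'/L}(w))$. By cancellation $\rho_1$ also represents $u$, and again we have a zero.
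\end{proof}

The group $\tilde G$ contains an almost direct product $SL_2\cdot R_{L/k}SL_1(D)$, where $D$ is a quaternion algebra over the cubic field $L$ with trivial corestriction \cite{Ga98}. We may assume that $G$ is not quasisplit. By \cite[(43.9)]{KMRT}, $D$ is split by $KL$ for some quadratic field $K=k(\sqrt d)$.

The norm one tori of $K/k$ and $KL/L$ generate a maximal torus $T$. The Galois group acts on its roots by diagram automorphisms multiplied by the sign character of $K$. The centralizer of the diagram automorphisms in the Weyl group has type $G_2$ and is transitive on the roots they fix. So we can choose a stable base whose central root $\gamma$ is a root of the factor $SL_2$. Then $c_\gamma=1$, and the three outer roots give a subgroup $R_{L/k}SL_1(d,c)$ with $c\in L^*$.

The group $G_K$ is quasisplit, so $X_K$ is trivial. So is $\tilde X_K$, since the center lies in the quasitrivial torus $T_K$. Apply Lemma \ref{open} to a Borel subgroup containing $T_K$. It shows that $\tilde X$ comes from
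\[
H^1(k,T)=k^*/N(K^*)\times L^*/N((KL)^*).
\]
Write $\tilde X=X(a,x)$ accordingly. By (T1) and (T2),
\begin{align*}
X(a,x)&\cong X(au,x)&&\text{if }(d,N_L(x),u)=0,\\
X(a,x)&\cong X(a,xy)&&\text{if }(d,ac,y)=0.
\end{align*}
In particular $X(a,1)$ is trivial, and by (R1) the Rost invariant of $X(a,x)$ is $\cor_{L/k}(d,ac,x)$.

This invariant is zero if $G$ is simply connected. If $G$ is adjoint, we can choose the lift to make it zero. Indeed, the center is $\mu=R^1_{L/k}\mu_2\subset R_{L/k}SL_1(d,c)$, and twisting by $\xi\in H^1(k,\mu)$ replaces $x$ by $x\xi$. Over $E_2$ some $X(a,x\xi)$ is trivial. Replace $x$ by $x\cor_{E_2/k}(\xi)$ and use the projection formula.

Now apply Lemma \ref{slot} to $(d,ac,x)$. We have $(d,ac,xw)=0$ and $(d,uac,w)=0$, while $(d,u,N_L(w))=\cor_{L/k}(d,u,w)=0$. Therefore
\[
X(a,x)\cong X(a,w)\cong X(au,w)\cong X(au,1),
\]
which is trivial.

\subsection*{Type $^1E_6$}

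By Theorem \ref{strong} we may assume that the Tits algebra is nontrivial. Then $G$ has index $^1E_{6,2}^{16}$ and is determined by a division algebra $D$ of degree $3$. The anisotropic kernel of $\tilde G$ is isomorphic to $SL_1(D)\times SL_1(D)$ and contains the center. Let $L\subset D$ be a cubic subfield.

The algebra $J=J(D,1)=D^3$ is split. The group $SL_1(D)^3$ maps to $\Inv(J)$, acting by
\[
(x_0,x_1,x_2)\mapsto(g_1x_0g_2^{-1},\,g_2x_1g_3^{-1},\,g_3x_2g_1^{-1}).
\]
The operators $U_a$ with $a\in L$ of norm $1$ are the images of $(a,a^{-1},1)$. They form a torus $S\cong R^1_{L/k}G_m$ which contains the center $\mu_3$. This torus commutes with $H=\Aut(J,L)$, and $S\cap H=S[2]$. Its image in the adjoint group is $R_{L/k}G_m/G_m$, whose first cohomology group is $\mathrm{Br}(L/k)$.

Twisting by a suitable one of the classes $\pm[D]$ splits the second copy of $SL_1(D)$. The twisted group is isotropic with Tits algebra $\pm[D]$, so it is $\tilde G$. Thus $\tilde G$ contains $S\cdot H$, and a split $SL_3$ commuting with the third copy of $SL_1(D)$.

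Since $G_L$ is split, $\tilde X_L$ is trivial. Over $\bar k$, the group $S\cdot H$ is the stabilizer of the three points of $\tilde G/P_1$ given by the primitive idempotents of $L$. Its codimension is $48=3\dim\tilde G/P_1$. By Lemma \ref{open}, $\tilde X$ reduces to $S\cdot H$. The map
\[
H^1(k,\mu_3)\to H^1(k,S/S[2])\cong k^*/N_L(L^*)
\]
is onto. So a central twist of $\tilde X$ comes from an $H$-torsor, that is, from a pair $(J',L)$.

By (R3) and restriction-corestriction, the Rost invariant of $\tilde X$ lies in $[D]\cup(k^*)$. The same then holds for its central twists. So $f_3(J')=0$ and $g_3(J')=[D]\cup(\nu)$ for some $\nu$. When $f_3=0$ the form $Q\perp-Q'$ is hyperbolic, by the proof of Lemma \ref{springer}. Hence Theorem \ref{pairs} gives $(J',L)\cong(J(D,\nu),L)$. This class comes from the pointwise stabilizer of $D^+$, which is the third copy of $SL_1(D)$. Therefore $G'$ contains a split $SL_3$, and so has the same index as $G$.

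By Lemma \ref{levi} and Black's theorem, $X$ becomes trivial in the adjoint group. If $G$ is simply connected, $X$ thus comes from some $(\lambda)\in H^1(k,\mu_3)$, and $[D]\cup(\lambda)=0$ by (R3). By Merkurjev--Suslin, $\lambda$ is a reduced norm of $D$. The class is therefore already trivial in the anisotropic kernel.

\subsection*{Type $E_7$}

Let $K=k(\sqrt d)$ be a quadratic field. A hermitian form $\Psi=\qf{a_1,\dots,a_r}$ over $K$ has trace form $q_\Psi=\pf d\qf{a_1,\dots,a_r}$. By Jacobson's theorem, $q_\Psi$ detects the isometry class and the isotropy of $\Psi$. On forms of rank $8$ and determinant $1\in k^*/N(K^*)$, a \emph{move} is a replacement
\[
\Psi_1\perp\Psi_2\ \longmapsto\ \Psi_1\perp y\Psi_2,\qquad\text{where $\Psi_2$ has rank $4$ and }(d,\det\Psi_2,y)=0.
\]

We use Hoffmann's theorem \cite{Ho}: an anisotropic form in $I^4$ of dimension less than $24$ has dimension $0$ or $16$. In the latter case it is similar to a Pfister form. The next lemma adapts Pfister's description of $12$-dimensional forms in $I^3$.

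\begin{lemma}\label{twelve}
Let $\Theta$ be an anisotropic hermitian form of rank $12$ with $q_\Theta\in I^4$. Then $\Theta\cong\qf{1,-u}\otimes\qf{s_1,\dots,s_6}$ for some $u,s_i\in k^*$.
\end{lemma}

\begin{proof}
Write $\Theta=x\qf{1,-a}\perp\Theta_{10}$. Let $F$ be the function field of the conic of $D=(d,a)=K\oplus jK$. By Hoffmann's theorem, $\Theta_{10}=\qf{b_1,\dots,b_{10}}$ is isotropic over $F$. So the skew-hermitian form $\qf{b_1\sqrt d,\dots,b_{10}\sqrt d}$ over $D$ is isotropic over $F$, hence over $k$ by \cite{PSS}. An isotropic vector $v+jw$ satisfies
\[
\textstyle\sum b_iN(v_i)+a\sum b_iN(w_i)=0,\qquad\sum b_iv_iw_i=0.
\]
Thus $\bar v$ and $w$ span a subform of $\Theta_{10}$ similar to $\qf{1,-a}$. It follows that $\Theta=x\rho\perp\Theta_8$, with $q_\rho$ a $3$-fold Pfister form.

Let $-z$ be a nonzero value of $\Theta_8$. Then $\Theta_8\perp z\rho$ is isotropic with trace form in $I^4$, so its anisotropic part $\Theta'$ has rank $8$. Put $\Theta''=\qf{x,-z}\rho$. The anisotropic part of $\Theta'\perp\Theta''$ is $\Theta$. Hence $\Theta''$ is anisotropic, and $\Theta'$ and $-\Theta''$ share a subform similar to some $\qf{1,-u}$. Both trace forms are similar to Pfister forms, so both become hyperbolic over the function field of $\pf{d,u}$. Therefore $\pf{d,u}$ divides $q_\Theta$.
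\end{proof}

\begin{lemma}\label{moves}
Let $\Psi$ and $\varphi$ be hermitian forms of ranks $8$ and $6$ whose trace forms lie in $I^3$ and have the same $e_3$. At most two moves transform $\Psi$ into an isotropic form.
\end{lemma}

\begin{proof}
First let $\Theta_1$ be a form of rank $8$, with trace form similar to a Pfister form, which shares a subform $\Psi_2$ of rank $4$ with $\Psi$. We claim that one move takes $\Psi$ to a form Witt equivalent to $\Psi\perp-\Theta_1$.

After scaling, $\Psi_2=\qf{1,-a,-b,c}$, and so $\Theta_1=\qf{1,-z}\qf{1,-a,-b,ab}$ for some $z$. By cancellation and the roundness of $\pf{d,a,b}$, we can choose $z$ so that $\qf{ab,-z}$ represents $c$. Then $\qf{ab,-z}\cong\qf{c,-abzc}$, which gives $\Theta_1\cong\Psi_2\perp-y\Psi_2$ with $y=abz$. Taking $e_3$ gives $(d,\det\Psi_2,y)=0$. This proves the claim.

Now assume that $\Psi$ is anisotropic, and scale $\varphi$ so that it shares a nonzero value with $\Psi$. The anisotropic part $\Theta$ of $\Psi\perp-\varphi$ is nonzero of rank at most $12$, and $q_\Theta\in I^4$. So its rank is $8$ or $12$. Since $\Psi\perp-\Theta$ is Witt equivalent to $\varphi$, the forms $\Psi$ and $\Theta$ share a subform of rank $5$ or $7$ respectively. In the first case the claim, with $\Theta_1=\Theta$, finishes the proof.

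In the second case, Lemma \ref{twelve} shows that $\Theta$ underlies a hermitian space of rank $6$ over $D=(d,u)=K\oplus Kj$. Let $U$ be a $K$-subspace of dimension $7$ carrying the common subform. Then $U\cap Uj$ contains a $D$-line. Hence some $D$-subspace of rank $3$ meets $U$ in $K$-dimension at least $4$. The form on this subspace is $\qf{1,-u}\qf{s_1,s_2,s_3}$ for some $s_i$. Apply the claim to
\[
\Theta_1=\qf{1,-u}\qf{s_1,s_2,s_3,s_1s_2s_3}.
\]
This replaces $\Theta$ by the anisotropic part of $\Theta\perp-\Theta_1$, which has rank at most $8$. So the new form is isotropic, or we are in the first case.
\end{proof}

By (R3), a strongly inner group of type $E_7$ has a well defined Rost invariant: that of any torsor under the split simply connected group $G_0$ which defines it.

\begin{proposition}\label{E7}
A strongly inner group $G'$ of type $E_7$ is isotropic if its Rost invariant is $e_3(\psi)$ for an anisotropic $12$-dimensional form $\psi\in I^3$.
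\end{proposition}

\begin{proof}
By Pfister's theorem, $\psi=q_\varphi$ for a hermitian form $\varphi$ over some $K=k(\sqrt d)$. Write the roots of $E_7$ as $e_i-e_j$ for $1\le i\ne j\le8$, and
\[
\textstyle\alpha_I=\frac12\bigl(\sum_{i\in I}e_i-\sum_{i\notin I}e_i\bigr),\qquad|I|=4.
\]
The seven roots $e_1-e_2$, $e_3-e_4$, $e_5-e_6$, $e_7-e_8$, $\alpha_{1234}$, $\alpha_{1256}$, $\alpha_{1278}$ are orthogonal. Choose a torus $R^1_{K/k}G_m$ in each of the corresponding subgroups $SL_2\subset G_0$. These generate a maximal torus $T$, on whose roots the Galois group acts by the sign character of $K$. We use the same names for the roots of $T$. Thus $c_\alpha=1$ for the seven roots above.

The roots $e_i-e_j$ define a homomorphism $SU(\Psi_0)\to G_0$, where $\Psi_0=\qf{a_1,\dots,a_8}$ and $c_{e_i-e_j}=-a_ia_j$. So $\Psi_0$ is hyperbolic. The same formula in a subgroup of type $A_2$ gives $c_{\alpha+\gamma}=-c_\alpha c_\gamma$. Starting from $I=\{1,2,3,4\}$, we deduce that for all $I$
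\begin{equation}\label{cI}
\textstyle c_{\alpha_I}=\prod_{i\in I}a_i.
\end{equation}

A form $\Psi$ of rank $8$ and determinant $1$ defines a class in $H^1(k,SU(\Psi_0))$. Let $G(\Psi)$ be the corresponding twist of $G_0$. Its Rost invariant is $e_3(q_\Psi)$ by (R1), and it is isotropic if $\Psi$ is. A diagonalization of $\Psi$ lifts the class to the diagonal torus. By (T1), formula \eqref{cI} holds in $G(\Psi)$ with the entries of that diagonalization.

The class $\alpha_I^\vee(y)$ and the diagonal class that multiplies the entries indexed by $I$ by $y$ have the same pairing with every root. So they have the same image in the adjoint torus. This has two consequences. First, by (T2) and \eqref{cI}, a move does not change $G(\Psi)$. Second, since $\alpha_I$ and the $e_i-e_j$ generate the root lattice, every twist of $G_0$ by a class in $H^1(k,T)$ is some $G(\Psi)$.

A torsor defining $G'$ is trivial over $K$ by (R2), so it reduces to $T$ by Lemma \ref{open}. Thus $G'\cong G(\Psi)$ with $e_3(q_\Psi)=e_3(q_\varphi)$, and Lemma \ref{moves} applies.
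\end{proof}

We return to Theorem \ref{iso}. Either $G$ has a parabolic subgroup of type $7$, or only vertex $1$ of its index is circled.

In the first case $G'$ has a parabolic subgroup of type $7$ over $E_2$. By Gille--Semenov \cite[\S3]{GS}, the existence of such a subgroup descends along extensions of odd degree. A Levi subgroup $M\subset G$ of this type has center $G_m$, and $M/G_m$ is adjoint and strongly inner of type $^1E_6$. Lemma \ref{levi} and Theorem \ref{strong} show that $X$ is trivial.

In the second case the anisotropic kernel is $\Spin(\psi)$ with $\psi\in I^3$ of dimension $12$. Both $\tilde G$ and $G'$ have Rost invariant $e_3(\psi)$, so $G'$ is isotropic by Proposition \ref{E7}. Since $\psi$ stays anisotropic over $E_2$, the circled vertex of $G'$ is $1$. Now $M/G_m$ is $PGO^+(\psi)$ or a double cover of it. By Lemma \ref{levi}, it suffices to show that admissible torsors under these two groups are trivial.

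For $PGO^+(\psi)$ this is Black's theorem. An admissible torsor under the double cover therefore comes from some $\lambda\in H^1(k,\mu_2)$, and $\lambda_{E_2}$ lies in the image of $PGO^+(\psi)(E_2)$. All elements of this group are $R$-trivial by \cite{PTW} and \cite{Me}. By Gille's norm principle \cite[Th\'eor\`eme II.3.2]{Gi97}, $\lambda=\cor_{E_2/k}(\lambda_{E_2})$ lies in the image of $PGO^+(\psi)(k)$. So the torsor is trivial.

\subsection*{Type $^2E_6$}

Let $K=k(\sqrt d)$ be the field over which $G$ becomes of inner type. The group $\tilde G_K$ has parabolic subgroups of type $1$, and a general one is opposite to its conjugate. The center of their intersection is a torus $R^1_{K/k}G_m$ containing the center $\mu$ of $\tilde G$. Since $\mu$ has order $3$, the map $H^1(F,\mu)\to H^1(F,\tilde G)$ is trivial for all $F/k$. So $\tilde X$ is admissible, and we may assume that $G=\tilde G$.

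The quasisplit form of $G$ is the stabilizer of a vector in the $56$-dimensional representation of split $E_7$ \cite[\S3]{Ga01}. Twisting, we get a strongly inner simply connected group $G^+$ of type $E_7$, a representation $W$ with invariant quartic form $q$, and a vector $w$ with $q(w)\ne0$ whose stabilizer is $G$. The orbit of $w$ is the hypersurface $q=q(w)$.

As $G^+$ is isotropic, the $G^+$-torsor induced by $X$ is trivial by the preceding case. Hence $X$ is the transporter from $w$ to some vector $w'\in W$, and $G'$ is the stabilizer of $w'$.

\smallskip\noindent\emph{Case 1: vertex $2$ of $G$ is circled.}
Then $G$ contains a split root subgroup $SL_2$. Its coroot grades $W=W_{-1}\oplus W_0\oplus W_1$ and the Lie algebra $\mathfrak g$ of $G^+$. It also defines a Levi subgroup $M\subset G^+$ and unipotent radicals $N^\pm$. The derived group of $M$ is $\Spin(\psi)$, for a form $\psi$ on the $12$-dimensional space $W_{-1}\cong W_1$. The space $W_0$ is a half-spin representation, and it contains $w$.

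Let $p\colon W\to W_{-1}$ be the projection. For $u\in W_{-1}$ with $\psi(u)\ne0$, put $R_u=N^+\rtimes\Spin(u^\perp)$. We need three facts, valid over any extension $F/k$.

\begin{itemize}
\item[(a)] \emph{$N^-(F)w=w+(W_{-1})_F$.} The tangent space $\mathfrak gw=\ker dq_w$ contains $W_{-1}$. So $\mathfrak g_{-1}w=W_{-1}$, and $\exp(s)w=w+sw$ for $s\in\mathfrak g_{-1}$.

\item[(b)] \emph{The stabilizer of $w+u$ in $R_u$ is the spin group of a $10$-dimensional form.} The map $\mathfrak g_1\to W_0$, $s\mapsto su$, is Clifford multiplication by $u$, hence bijective. Also $\mathfrak g_2u$ is the line of $u$ in $W_1$. So $N^+$ acts freely on $p^{-1}(u)$, and each orbit contains exactly one vector $u+u'$ with $u'\in W_1$ orthogonal to $u$. At such vectors $q$ is a constant multiple of $\psi(u)\psi(u')$, by invariance under $SL_2\cdot\Spin(\psi)$. For the orbit of $w+u$ we get $\psi(u')\ne0$, and the stabilizer is $\Spin(\{u,u'\}^\perp)$.

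\item[(c)] \emph{$\Spin(u^\perp)(F)$ is transitive on the vectors $s\in(W_0)_F$ with $q(s)=q(w)$.} Over $\bar F$ these form one orbit, with stabilizer $SL_5$ acting on $u^\perp$ as $1\oplus5\oplus5^*$ \cite{Ig}. So the stabilizer of $w$ is $SU(h)$, where $h$ is a hermitian form of rank $5$ whose trace form is a subform of $u^\perp$. By Witt cancellation and Jacobson's theorem, $H^1(F,SU(h))\to H^1(F,SO(u^\perp))$ has trivial kernel.
\end{itemize}

Choose $g\in G^+(E_2)$ with $gw=w'$. We may replace $(w',g)$ by $(g_0w',g_0g)$ for a general $g_0\in G^+(k)$. Then $u=p(w')$ is anisotropic, and $g=nmn'$ with $n\in N^+(E_2)$, $m\in M(E_2)$ and $n'\in N^-(E_2)$. Since $p$ is $N^+$-invariant, (a) gives $w'=n(mw+u)$. By (c), $w'$ is conjugate to $w+u$ under $R_u(E_2)$.

By (b), the transporter from $w+u$ to $w'$ in $R_u$ is a torsor under a spin group. It has a point of odd degree, hence a $k$-point by Black's theorem. By (a), $w'\in G^+(k)w$. So $X$ is trivial.

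\smallskip\noindent\emph{Case 2: vertex $2$ is not circled.}
Then only the orbit $\{1,6\}$ is circled, and the anisotropic kernel is the spin group of an $8$-dimensional quadratic form. If only vertex $1$ of $G^+$ were circled, a maximal split torus of $G$ would be the image of a coroot, and we would be in Case 1. So $G^+$ has a parabolic subgroup $P$ of type $7$.

The big cell of $G^+/P$ is an Albert algebra $J$. A unipotent radical acts on it by translations, and the derived Levi subgroup acts as $\Inv(J)$. The vector $w'$ is a sum of two highest weight vectors, conjugate over $K$, which define opposite points of $G^+/P$. After moving $w'$ by $G^+(k)$, these points lie in the big cell. After a translation they are $\pm\sqrt d\,y$, with $y\in J$ invertible.

The stabilizer of $y$ in $\Inv(J)$ is $\Aut(J')$ for an isotope $J'$. It fixes both points and has no characters, so it lies in $G'$. The centralizer of $F_4$ in $\Aut(E_6)$ has order $2$. Hence $G'$ is the group $G(J',K)$ obtained by twisting $\Inv(J')$ by $K$ through this centralizer.

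Garibaldi and Petersson \cite{GP} prove that $G(J',K)$ is isotropic if and only if $J'$ is reduced and $f_5(J')=f_3(J')\otimes\gamma$ for a $2$-fold Pfister form $\gamma$ with $\pf d\otimes\gamma$ hyperbolic. Write $f_5(J')=f_3(J')\perp\theta$. The condition on $\gamma$ is equivalent to the isotropy of $\pf d\perp\theta$. Indeed, for any $\gamma$ with $f_5=f_3\otimes\gamma$, this form contains a Pfister neighbor of $\pf d\otimes\gamma$. Conversely, if it is isotropic, then $\theta$ represents $-n$ for some $n\in N(K^*)$, and $\gamma$ can be chosen divisible by $\pf n$.

Since $G'$ is isotropic over $E_3$, we have $g_3(J')=0$. Since it is isotropic over $E_2$, the form $\pf d\perp\theta$ is isotropic by Springer's theorem. So $G'$ is isotropic. It has the index of $G$, because that index does not change over $E_2$. By Lemma \ref{levi} and Black's theorem, $X$ becomes trivial in the adjoint group. Thus $X$ comes from $\mu$ and is trivial. This proves Theorem \ref{iso}.

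\section{Main Result}\label{MR}

\begin{theorem}
Let $k$ be a field of any characteristic and let $G$ be as in Theorem \ref{intro}. Let $L_1,\dots,L_m$ be finite extensions of $k$ with $\gcd([L_i:k])$ coprime to $S(G)$. Then the kernel of
\[
H^1(k,G)\to\prod_{i=1}^mH^1(L_i,G)
\]
is trivial.
\end{theorem}

\begin{proof}
The group $G$ is a product of groups $R_{E/k}G_1$, with $E/k$ separable and $G_1$ absolutely simple. Write $E\otimes L_i=\prod_jL_{ij}$. Since $\sum_j[L_{ij}:E]=[L_i:k]$, the integer $\gcd([L_{ij}:E])$ divides $\gcd([L_i:k])$. By Shapiro's lemma we may assume that $G$ is absolutely simple.

Suppose that $k$ has characteristic $0$. Classical groups and groups of type $G_2$ are covered by \cite{Black}. For the other types a class in the kernel is admissible, and Theorem \ref{strong} or Theorem \ref{iso} applies.

Now let $k$ have positive characteristic and let $X$ be in the kernel. Choose a complete discrete valuation ring $O$ with residue field $k$ and fraction field $F$ of characteristic $0$. Torsors under smooth affine $O$-groups lift from $k$ to $O$ \cite[XXIV]{SGA}. So $G$ lifts to a semisimple $O$-group $\mathcal G$ of the same type, and $X$ lifts to a $\mathcal G$-torsor $\mathcal X$. If $G$ is strongly inner, we obtain $\mathcal G$ by lifting the quasisplit group and the torsor defining $G$. Parabolic subgroups lift by Hensel's lemma. Thus $\mathcal G_F$ satisfies the hypotheses of Theorem \ref{intro}.

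Lifting minimal polynomials along a tower of simple extensions gives a complete discrete valuation ring $O_i$ with residue field $L_i$, free of rank $[L_i:k]$ over $O$. By Hensel's lemma $\mathcal X(O_i)\ne\emptyset$. The case of characteristic $0$ now gives $\mathcal X(F)\ne\emptyset$. By Nisnevich's theorem \cite{Guo}, a generically trivial torsor under a reductive $O$-group is trivial. Hence $\mathcal X(O)\ne\emptyset$, and $X$ has a $k$-point.
\end{proof}

\end{document}
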